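\documentclass[aps,floats]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{How fast does a codimension-two braneworld expand at high density?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matter on a thick codimension-two brane in 6D Einstein-Maxwell theory is known to give standard cosmology at first order in its density. Apart from pure tension, the next order has been computed only for conformal matter, and it diverges with $L$, the logarithm of the ratio of the compactification radius to the brane thickness. We sum these logarithms to all orders, for arbitrary equations of state on both branes of the football-shaped compactification. With the second brane empty, the leading logarithms give
$H^2=\frac{8\pi G_4}{3}\,e^{6x}\,[\rho+\frac32x(\rho+p)]/[1+3(1+c_s^2)x]^2$,
where $c_s^2=dp/d\rho$, $x=G_6(\rho+p)L/\alpha$, and $2\pi\alpha$ is the cone angle. We also sum the next-to-leading logarithms, which yields the complete $\rho^2$ term. For radiation this term vanishes. Finally, we show that the brane cannot be arbitrarily thin when $\rho+p>0$: if sound is causal on the brane and stable at long wavelengths, then $x\le1/6$, up to corrections of order $G_6\rho$.
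\end{abstract}

\maketitle

\section{Introduction}

The best known cosmological prediction of codimension-one braneworlds is a Friedmann equation that is nonlinear in the energy density \cite{BDL}. Its analogue in codimension two has been harder to find. The simplest model has two branes at the poles of a football-shaped internal space, supported by magnetic flux \cite{football}. In Einstein gravity, an infinitely thin brane with a regular induced metric can carry only tension \cite{nogo}, so cosmology requires a brane of finite thickness.

Vinet and Cline \cite{VC} solved the thick-brane model to first order in the density and recovered the standard Friedmann equations. They found no self-tuning of the cosmological constant (see also \cite{GP}), and left the higher orders open. Four-dimensional gravity was later recovered for ring-shaped branes as well \cite{PST,FKS}.

Less is known beyond first order. There are exact solutions for pure tension, in this and related models \cite{MSYK,CCK}, and for rings moving through a static bulk, which do not reproduce standard cosmology \cite{moving}. The work closest to ours is that of Kobayashi, Shiromizu and de Rham \cite{KSdR}. They obtained the second-order field equations for conformal matter on one brane, with the other brane empty. Their correction diverges logarithmically as the brane shrinks, and they left open how the brane matter should be renormalized.

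Such logarithms signal a classical renormalization of the brane \cite{GW}. The first logarithm of the gravitational self-interaction of a general brane was computed in \cite{Carter}. For maximally symmetric branes coupled to a scalar, a nonlinear flow was derived in \cite{BHRT} by sliding the regulating surface through a fixed bulk solution. We will apply that idea to time-dependent matter with $p\ne-\rho$, in order to answer two questions:
\begin{itemize}
\item What is the Friedmann equation for general matter on both branes, when the logarithms are too large to be treated perturbatively?
\item How thin can a brane carrying such matter be?
\end{itemize}

In Sec.~II we explain why the expansion in the density breaks down, and in Sec.~III we set up the model. Section IV solves the region near each brane to all orders, and Sec.~V treats the rest of the bulk. These are combined in Sec.~VI into our main result, eqs.~(\ref{main}) and (\ref{LL}). Its consequences are discussed in Sec.~VII, and we conclude in Sec.~VIII. The appendices show that the expansion is consistent at every order, relate our variables to those of \cite{VC}, and check the result against exact solutions.

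\section{The trouble with expanding in the density}

Consider a brane with cone angle $2\pi\alpha$, whose energy density and pressure differ from those of its background tension by $\rho$ and $p$. It is convenient to define
\begin{equation}
\eta=\frac{G_6\rho}{\alpha},\qquad h=\frac{G_6(\rho+p)}{\alpha},\qquad
\tau=4\eta-3h=\frac{G_6(\rho-3p)}{\alpha}.
\end{equation}
We denote their common size by $\epsilon$. If $R$ is the compactification radius, then $\epsilon\sim H^2R^2$, so a four-dimensional description requires $\epsilon\ll1$.

At a distance $r$ from the brane, the scale factor and lapse behave as $r^{-h}$ and $r^{3h}$ \cite{VC}. For a brane of thickness $\ell$, the metric on the brane therefore differs from that in the bulk by powers of $e^{x}$, where
\begin{equation}
x=hL,\qquad L=\ln\frac{2\alpha R}{\ell}.
\label{xdef}
\end{equation}
An expansion in $\rho$ is thus really an expansion in $\epsilon L$. Since $L\approx35$ for submillimeter dimensions and a TeV-scale brane, it fails well before $H$ reaches the Kaluza-Klein scale.

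We will instead expand in $\epsilon$ with $\epsilon L$ held fixed. This is possible because, in suitable coordinates, the {\it logarithms} of the metric components contain only a single power of $\ln r$ near the brane, at every order.

\section{Setup}

The bulk action is that of \cite{VC},
\begin{equation}
S=\int d^6x\sqrt{-g}\left(\frac{\cal R}{16\pi G_6}-\Lambda_6-\frac14F^{ab}F_{ab}\right),
\end{equation}
and the brane matter is neutral. In terms of $\Lambda_6>0$ and the conserved magnetic flux $\Phi$, we define
\begin{equation}
\beta^2=2\Lambda_6,\quad R^{-2}=8\pi G_6\beta^2,\quad \alpha=2G_6\beta\Phi,\quad
\sigma=\frac{1-\alpha}{4G_6},\quad G_4=\frac{G_6}{4\pi\alpha R^2}.
\label{params}
\end{equation}
Here $\sigma$ is the tension for which the football is static. Any detuning of the tension is counted as part of $\rho$. We set $R=1$ from now on.

We assume axial symmetry and flat, homogeneous and isotropic three-space. As the radial coordinate $z\in[-1,1]$ we use the enclosed flux, and we choose $t$ orthogonal to it:
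\begin{equation}
ds^2=-e^{2N}dt^2+e^{2A}d\vec x^{\,2}+\frac{e^{2\psi}}{f}\,dz^2+\alpha^2f\,d\theta^2,
\qquad F=\alpha\beta\,dz\wedge d\theta .
\label{metric}
\end{equation}
All functions depend on $t$ and $z$. Our brane is at $z=1$, and the hidden brane, whose quantities carry a star, is at $z=-1$. The static background is $N=A=\psi=0$, $f=1-z^2$.

Let $c=e^C=\alpha\sqrt f$, $e^B=e^\psi/\sqrt f$, $D=e^{-N}\partial_t$ and $\Theta=3DA+D\psi$. Primes and dots denote $\partial_z$ and $\partial_t$. The magnetic field strength is $\beta e^{-\psi}$, and Maxwell's equation is
\begin{equation}
\psi'=N'+3A'.
\label{maxwell}
\end{equation}
With its help, the equations for ${\cal R}^x_x$, ${\cal R}^t_t$ and ${\cal R}^\theta_\theta$ become
\begin{align}
(fA')'&=e^{2\psi}\left[D^2A+\Theta\,DA\right]-\tfrac14(e^{2\psi}-1),\label{xx}\\
(fN')'&=e^{2\psi}\left[D\Theta+3(DA)^2+(DB)^2+(DC)^2\right]-\tfrac14(e^{2\psi}-1),\label{tt}\\
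\tfrac12f''&=e^{2\psi}\left[D^2C+\Theta\,DC\right]-\tfrac14(e^{2\psi}+3).\label{thth}
\end{align}
The $(zz)$, $(tz)$ and $(tt)$ components of the Einstein tensor give the constraints
\begin{align}
&f\left[C'\psi'+3A'(A'+N')\right]
=e^{2\psi}\left[3D^2A+D^2C+6(DA)^2+(DC)^2+3DA\,DC\right]-\tfrac12(e^{2\psi}-1),\label{zz}\\
&3\left[\dot A'+\dot A(A'-N')-\dot BA'\right]+\dot C'+\dot C(C'-N')-\dot BC'=0,\label{tz}\\
&e^\psi\left[3(DA)^2+3DA\,D\psi+DB\,DC\right]
=\left[e^{-\psi}\left(\tfrac12f'+3fA'\right)\right]'+6e^{-\psi}fA'^2+\cosh\psi.\label{ham}
\end{align}

To avoid choosing a model of the core, we enclose it in a tube of fixed circumference $2\pi\ell$. The brane scale factor $a$ and Hubble rate $H$ are those of the metric induced on the tube. The density and pressure are given by its Brown-York stress tensor \cite{BY}, integrated over $\theta$:
\begin{equation}
4G_6(\sigma+\rho)=1-\partial_sc-3c\,\partial_sA,\qquad
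4G_6(\rho+p)=c\,\partial_s(N-A),
\label{BY}
\end{equation}
evaluated at $c=\ell$, where $s$ is proper distance away from the brane. For a ring with a flat interior these are the Israel conditions. Appendix B shows that they also reproduce the integrated density and pressure of \cite{VC}. The core then enters only through $\ell$ and an equation of state $p(\rho)$, which is arbitrary.

We make two approximations. First, we drop terms suppressed by $\ell^2/R^2$, while keeping all other powers of $L$. The flux through a core is such a term, so the exterior solution, continued inward, obeys
\begin{equation}
f(\pm1,t)=0.
\label{poles}
\end{equation}
Second, as in \cite{VC,KSdR}, we consider slowly evolving solutions, with $\partial_t={\cal O}(\epsilon^{1/2})$ and no freely oscillating Kaluza-Klein modes. Our error terms refer to the resulting formal series in $\epsilon$, whose convergence we do not claim.

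\section{The throats}

\subsection{Near-brane solutions}

Let $y=1\mp z$, and call the region $y\ll1$ the throat. The right-hand sides of (\ref{xx})--(\ref{thth}) contain no $z$ derivatives, and Appendix A shows that at each order in $\epsilon$ they grow at most like a power of $\ln y$. Hence $fA'$, $fN'$ and $f'$ have finite limits at the pole, with corrections of order $y\ln^ky$. Up to such corrections $f\propto y$, and
\begin{equation}
A=\ln\bar a-u\ln\frac c\mu,\qquad N=\bar N+v\ln\frac c\mu,\qquad
\gamma\equiv\frac{\partial_sc}{\alpha}=\tfrac12e^{-\psi}|f'|=\bar\gamma\left(\frac c\mu\right)^{-\omega}.
\label{throat}
\end{equation}
Here $\omega=v-3u$ by (\ref{maxwell}), and we choose the reference radius $\mu=2\alpha$. The exponents and the barred quantities depend on time. The $1/y$ term of (\ref{zz}) requires $\omega=3u(v-u)$, or
\begin{equation}
\omega=\frac{6u^2}{1-3u},\qquad v=3u+\omega .
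\label{kasner}
\end{equation}
The throat is therefore a Kasner geometry with slowly varying exponents.

The definitions (\ref{BY}) can be applied at any radius in the throat, and give
\begin{equation}
1-4\eta=\gamma(1-3u),\qquad 4h=\gamma(u+v).
\label{match}
\end{equation}
Taking the ratio and using (\ref{kasner}), we find
\begin{equation}
u=\frac13\left[1-(1+6j)^{-1/2}\right],\qquad j\equiv\frac{h}{1-4\eta}.
\label{uj}
\end{equation}
To lowest order, $u=h$, $v=3h$ and $\omega=6h^2$.

Dividing (\ref{tz}) by $C'$ and taking $y\to0$ gives
\begin{equation}
-3\dot u-3(u+v)\dot A+(1-v)\dot C-(1-3u)\dot B=0 .
\end{equation}
In terms of derivatives at fixed $c$, we have $\dot A=\dot A|_c-u\dot C$ and $\dot B=(1+\omega)\dot C-(\dot\gamma/\gamma)|_c$. The terms in $\dot C$ cancel by (\ref{kasner}). What remains is $\partial_t[\gamma(1-3u)]=3\gamma(u+v)\partial_tA$ at fixed $c$, that is,
\begin{equation}
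d\eta=-3h\,dA .
\label{cons}
\end{equation}
Thus energy is conserved in the usual way on every tube.

\subsection{Renormalized brane matter}

Let $\bar\eta$, $\bar h$ and $\bar\tau$ be the values obtained by extrapolating (\ref{throat}) and (\ref{match}) to $c=\mu$. Unbarred quantities will refer to the brane, $c=\ell$. Since $\ln(\mu/\ell)=L$,
\begin{equation}
\bar a=a\,e^{-uL},\qquad 1-4\bar\eta=(1-4\eta)\,e^{-\omega L},\qquad \bar h=h\,e^{-\omega L}.
\label{flow}
\end{equation}
These relations hold to all orders in $\epsilon$ and $L$. As a check, (\ref{cons}) reads $d\ln(1-4\eta)=12j\,d\ln a$, and this is preserved by (\ref{flow}) because $d\omega/du=12j$.

The bulk sees each brane only through the function $\bar\eta(\bar a)$, so all dependence on the thickness is contained in (\ref{flow}). To leading order at fixed $x$,
\begin{equation}
\bar\rho=\rho+\tfrac32x(\rho+p),\qquad \bar p=p-\tfrac32x(\rho+p),\qquad
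\frac{d\ln\bar a}{d\ln a}=1+3(1+c_s^2)x,
\label{flowLL}
\end{equation}
where $c_s^2=dp/d\rho$. We assume that the last expression is positive and bounded away from zero, which is automatic if $\rho+p\ge0$ and $c_s^2\ge-1$. If $\eta$ and its derivatives with respect to $\ln a$ are ${\cal O}(\epsilon)$, and $\epsilon L$ is bounded, then $\bar\eta$ and its derivatives with respect to $\ln\bar a$ are also ${\cal O}(\epsilon)$. We can therefore expand the bulk in the barred variables without meeting any large logarithm.

\section{Perturbations}

Write $\langle X\rangle=\frac12\int_{-1}^1X\,dz$. We fix the time coordinate and define a bulk scale factor by
\begin{equation}
\langle N+\tfrac12\psi\rangle=0,\qquad \langle A+\tfrac12\psi\rangle=\ln a_0,\qquad H_0=\dot a_0/a_0.
\label{gauge}
\end{equation}
Subscripts $1,2,\dots$ will denote the order in $\epsilon$. With ${\cal L}X\equiv[(1-z^2)X']'$, eqs.~(\ref{maxwell})--(\ref{thth}) give at first order
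\begin{equation}
{\cal L}(N_1-A_1)=2\dot H_0,\qquad ({\cal L}+2)\psi_1=6\dot H_0+12H_0^2,\qquad f_1''=-\psi_1 .
\label{first}
\end{equation}
Since $\omega$ is of second order, $\psi_1$ is regular at the poles. Using (\ref{poles}), we get
\begin{equation}
\psi_1=\Sigma+bz,\qquad f_1=(1-z^2)\left(\tfrac12\Sigma+\tfrac16bz\right),\qquad \Sigma=3\dot H_0+6H_0^2 .
\label{psi1}
\end{equation}
At $z=\pm1$ this gives $\bar\gamma=1-\frac12\Sigma\mp\frac56b$, while (\ref{match}) gives $\bar\gamma=1-\bar\tau$. Hence
\begin{equation}
\Sigma=\bar\tau+\bar\tau_*,\qquad b=\tfrac35(\bar\tau-\bar\tau_*).
\label{Sb}
\end{equation}
The first of eqs.~(\ref{first}), with (\ref{match}) and (\ref{gauge}), then gives $\dot H_0=-(\bar h+\bar h_*)$ and
\begin{gather}
A_1=-\tfrac12\Sigma+\tfrac14bz-\zeta,\qquad N_1=-\tfrac12\Sigma+\tfrac14bz+3\zeta,\nonumber\\
\zeta=\frac{\bar h}2\left(1+\ln\frac{1-z}2\right)+\frac{\bar h_*}2\left(1+\ln\frac{1+z}2\right).
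\label{AN}
\end{gather}
Near our brane $(1-z)/2=(c/\mu)^2$ at lowest order, so comparison with (\ref{throat}) yields
\begin{equation}
\ln\frac{\bar a}{a_0}=-\tfrac12\Sigma+\tfrac14b-\tfrac12(\bar h+\bar h_*),\qquad
\bar N=-\tfrac12\Sigma+\tfrac14b+\tfrac32(\bar h+\bar h_*),
\label{bars}
\end{equation}
up to ${\cal O}(\epsilon^2)$. For the hidden brane, $b\to-b$.

We can find $H_0^2$ at second order without solving for the second-order metric. Integrate (\ref{ham}) between two tubes of small radius $c_0$, one in each throat. By (\ref{BY}), the quantity under the total derivative equals $-(1-4\eta)$ at the upper end and $1-4\eta_*$ at the lower end. Therefore
\begin{equation}
\int dz\,e^\psi\left[3(DA)^2+3DA\,D\psi+DB\,DC\right]
=4(\eta+\eta_*)\big|_{c_0}+\int dz\left[6e^{-\psi}fA'^2+\cosh\psi-1\right].
\label{sumrule}
\end{equation}
This is a Gauss-Bonnet argument of the kind familiar from Bogomol'nyi bounds for cosmic strings \cite{CG}. Its advantage is that the integrand on the right is quadratic in the perturbations, while the left side is already proportional to $H_0^2$.

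By (\ref{gauge}), $\langle2\dot A_1+\dot\psi_1\rangle=0$ and $\langle\psi_1-2N_1\rangle=2\Sigma$. The left side is thus $6H_0^2(1+2\Sigma)+{\cal O}(\epsilon^3)$. With $L_0=\ln(\mu/c_0)$, the terms on the right are, through second order,
\begin{align}
4(\eta+\eta_*)\big|_{c_0}&=4(\bar\eta+\bar\eta_*)-6(\bar h^2+\bar h_*^2)L_0,\\
6\int dz\,(1-z^2)A_1'^2&=\tfrac12b^2+3b(\bar h-\bar h_*)-3(\bar h+\bar h_*)^2+6(\bar h^2+\bar h_*^2)L_0,\\
\tfrac12\int dz\,\psi_1^2&=\Sigma^2+\tfrac13b^2 .
\end{align}
The arbitrary radius $c_0$ cancels. Dividing by $1+2\Sigma$ and using $4(\bar\eta+\bar\eta_*)=\Sigma+3(\bar h+\bar h_*)$, we obtain
\begin{equation}
6H_0^2=4(\bar\eta+\bar\eta_*)-\Sigma^2-6\Sigma(\bar h+\bar h_*)-3(\bar h+\bar h_*)^2
+\tfrac56b^2+3b(\bar h-\bar h_*)+{\cal O}(\epsilon^3).
\label{H0}
\end{equation}

\section{Effective four dimensional cosmology}

An observer on our brane has scale factor $a=\bar a\,e^{uL}$ and proper time interval $e^{\bar N-vL}dt$. The measured Hubble rate is thus $H=e^{vL-\bar N}H_0\,d\ln a/d\ln a_0$. Substituting (\ref{bars}) gives
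\begin{equation}
H^2=\frac{H_0^2\,\exp\left[2vL+\Sigma-\frac12b-3(\bar h+\bar h_*)\right]}
{\left\{1-\dfrac{d}{d\ln a}\left[uL-\frac12\Sigma+\frac14b-\frac12(\bar h+\bar h_*)\right]\right\}^2}
+{\cal O}(\epsilon^3).
\label{main}
\end{equation}
Here $H_0^2$ is given by (\ref{H0}), $\Sigma$ and $b$ by (\ref{Sb}), the barred variables by (\ref{flow}), and the exponents by (\ref{kasner}) and (\ref{uj}). The system is closed by
\begin{equation}
\frac{d\rho}{d\ln a}=-3(\rho+p),\qquad \frac{d\rho_*}{d\ln a_*}=-3(\rho_*+p_*),\qquad
\ln\frac{a}{a_*}=uL-u_*L_*+\tfrac12b+{\cal O}(\epsilon^2).
\end{equation}

Equation (\ref{main}) is our main result. Its error is uniform for bounded $\epsilon L$ and $\epsilon L_*$, so it contains every term of $H^2$ of order $\epsilon^{n+1}L^n$ or $\epsilon^{n+2}L^n$, for all $n\ge0$. Keeping only the first class of terms, and using (\ref{flowLL}), we find
\begin{equation}
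H^2=\frac{8\pi G_4}{3}\,\frac{e^{6x}}{[1+3(1+c_s^2)x]^2}
\left[\rho+\tfrac32x(\rho+p)+\rho_*+\tfrac32x_*(\rho_*+p_*)\right]+{\cal O}(\epsilon^2).
\label{LL}
\end{equation}

\section{Discussion}

Each factor in (\ref{LL}) has a simple origin. The term $\frac32x(\rho+p)$ is the gravitational energy stored in the throat. The factor $e^{6x}$ arises because clocks on the brane run slow. The denominator arises because the throat stretches lengths on the brane by an amount that decreases as the matter dilutes.

For $x,x_*\to0$ we recover the Friedmann equation of \cite{VC}. The integration constant $\Lambda_{\rm eff}$ of that paper is here fixed by the flux: for a background tension $\sigma^{(4)}$, it equals $2(\sigma^{(4)}-\sigma)$.

\subsection{Quadratic corrections}

Expanding (\ref{main}) to second order gives the complete $\rho^2$ correction for any two equations of state. Let us write it out when the hidden brane is empty. Then $\Sigma=\tau$ and $b=\frac35\tau$ at lowest order, and
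\begin{equation}
6H^2=4\eta+6h^2(L-\tfrac12)-\tfrac7{10}\tau(\tau+6h)
+8\eta\left\{3h(L-\tfrac12)+\tfrac7{20}\tau+\frac{d}{d\ln a}\left[h(L-\tfrac12)-\tfrac7{20}\tau\right]\right\}.
\end{equation}
With $dh/d\ln a=-3(1+c_s^2)h$ and $d\tau/d\ln a=-3(1-3c_s^2)h$, this factorizes:
\begin{equation}
H^2=\frac{8\pi G_4}{3}\left[\rho+\frac{3G_6}{2\alpha}\left(L+\frac{11}{20}\right)(\rho+p)\left(\rho+p-4c_s^2\rho\right)+{\cal O}(\rho^3)\right].
\label{quad}
\end{equation}
The factorization is a check on the calculation. The only curvature-squared term in a 4D effective action that affects a Robertson-Walker metric is the square of the Ricci scalar. It contributes a multiple of $\dot H^2-6H^2\dot H-2H\ddot H$ to the Friedmann equation, and at lowest order this equals $h(h-4c_s^2\eta)$.

For $p=w\rho$ the correction is proportional to $(1+w)(1-3w)$, and it vanishes for radiation. This differs from the example in eq.~(72) of \cite{KSdR}, which has a $\rho^2$ term. It is, however, what their covariant equation (65) requires. The correction there is traceless and conserved, so it cannot scale as $\rho^2\propto a^{-8}$. The leading effect for radiation therefore lies beyond second order, and (\ref{LL}) gives it as
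\begin{equation}
H^2=\frac{8\pi G_4}{3}\,\rho\,\frac{(1+2x)\,e^{6x}}{(1+4x)^2}
=\frac{8\pi G_4}{3}\,\rho\left(1+14x^2+\dots\right).
\end{equation}

The resummation matters even for fairly small $x$. For $p=\rho$, the leading logarithms multiply the standard value of $H^2$ by $(1+3x)e^{6x}/(1+6x)^2$. At $x=1/6$ this is $3e/8\approx1.02$, whereas the quadratic approximation $1-3x$ gives $1/2$.

\subsection{Inhomogeneous matter}

The leading logarithms can also be summed without assuming homogeneity. Replace the four-dimensional part of (\ref{metric}) by a general metric $g_{\mu\nu}$, let all functions vary slowly with $x^\mu$, and define $K^\mu{}_\nu=\frac12g^{\mu\lambda}g'_{\lambda\nu}$. Maxwell's equation is $\psi'={\rm tr}\,K$, and (\ref{xx}), (\ref{tt}) become
\begin{equation}
(fK^\mu{}_\nu)'=e^{2\psi}\left[{\cal R}^\mu{}_\nu[g]-e^{-B}\nabla^\mu\nabla_\nu e^B-e^{-C}\nabla^\mu\nabla_\nu e^C\right]
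-\tfrac14(e^{2\psi}-1)\delta^\mu_\nu .
\label{cov}
\end{equation}
Again $fK$ has a limit at each pole, so in the throat $g=\bar g\exp[2Q\ln(c/\mu)]$ for some matrix $Q^\mu{}_\nu$ with trace $\omega$. The radial constraint and the Brown-York tensor give
\begin{equation}
2\omega+\omega^2={\rm tr}\,Q^2,\qquad
\delta^\mu_\nu+\frac{4G_6}{\alpha}T^\mu{}_\nu=\gamma\left[(1+\omega)\delta^\mu_\nu-Q^\mu{}_\nu\right],
\end{equation}
with $\gamma\propto c^{-\omega}$ as before. To lowest order $Q=-4G_6\hat T/\alpha$, where $\hat T$ is the traceless part of $T$, and $\omega=\frac12{\rm tr}\,Q^2$. The leading logarithms are then
\begin{equation}
g^{\rm brane}=\bar g\,\exp\left(\frac{8G_6L}{\alpha}\hat T\right),\qquad
\bar T^\mu{}_\nu=T^\mu{}_\nu-\frac{2G_6L}{\alpha}\,({\rm tr}\,\hat T^2)\,\delta^\mu_\nu .
\label{covflow}
\end{equation}

In the bulk we need only first order, where the gradients of $B$ and $C$ drop out and both poles share the metric $\bar g$. Integrating the traceless part of (\ref{cov}) gives $2\hat{\cal R}=-(Q+Q_*)$. The trace and the $(\theta\theta)$ equation reproduce (\ref{psi1}) and (\ref{Sb}), with $2\Sigma$ equal to the Ricci scalar. Together these say
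\begin{equation}
G^\mu{}_\nu[\bar g]=8\pi G_4\left(\bar T+\bar T_*\right)^\mu{}_\nu .
\label{einstein}
\end{equation}
Each $\bar T$ is conserved, by the Codazzi equation on the tubes. Equations (\ref{covflow}) and (\ref{einstein}) supply, at leading logarithmic order, the renormalization left open in \cite{KSdR}. The term linear in $L$ in the brane metric agrees with their eq.~(80).

\subsection{Thin brane limit}

A perfect fluid on the brane enters (\ref{einstein}) as a perfect fluid with equation of state $\bar p(\bar\rho)$. Sound waves much longer than $R$ therefore have squared speed $\bar c_s^2=d\bar p/d\bar\rho$ with respect to $\bar g$.

From $1+c_s^2=dh/d\eta$ and (\ref{cons}), one finds $1+c_s^2+4j=-\frac13\,d\ln j/d\ln a$. The same holds for the barred variables, with the same $j$. Since $\ln\bar a=\ln a-uL$ and $du/dj=(1+6j)^{-3/2}$,
\begin{equation}
\frac1{1+c_s^2+4j}=\frac1{1+\bar c_s^2+4j}-\frac{3jL}{(1+6j)^{3/2}} .
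\label{sound}
\end{equation}
Suppose that $\rho+p>0$, so that $j>0$. If $|c_s^2|\le1$, the left side is at least $1/(2+4j)$. If there is no gradient instability at long wavelengths, then $\bar c_s^2\ge0$, and the first term on the right is at most $1/(1+4j)$. Hence
\begin{equation}
jL\le\frac{(1+6j)^{3/2}}{6(1+2j)(1+4j)},\qquad\mbox{that is,}\qquad
\frac{G_6(\rho+p)}{\alpha}\,\ln\frac{2\alpha R}{\ell}\le\frac16+{\cal O}(\epsilon).
\label{bound}
\end{equation}

This qualifies the conclusion of \cite{VC} that nothing fundamental prevents a delta function brane from carrying general matter. The bulk solution does extend to $c=0$ at every order. But if we hold it fixed and shrink the brane, (\ref{sound}) shows that the matter needed to support it becomes acausal at a nonzero thickness.

If we instead hold the brane matter fixed, the homogeneous solution survives but becomes unstable to clumping. For radiation, $\bar c_s^2=(1-12x)/(3+12x)$ at leading order, which turns negative at $x=1/12$. For dust, $\bar c_s^2=-3x/(1+3x)$ is always negative, though very small at late times.

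\subsection{Deficit angle}

When $p\ne-\rho$ the cone angle varies along the throat. The deficit seen by the bulk is $\Delta=2\pi(1-\alpha\bar\gamma)$, which by (\ref{match}) and (\ref{flowLL}) is
\begin{equation}
\Delta=2\pi G_6\left[4\sigma+\rho-3p+6x(\rho+p)\right]+{\cal O}(\epsilon^2).
\end{equation}
The last term is absent from the formula of \cite{VC}, and shows that radiation also contributes to the deficit angle. Like all the logarithmic terms, it disappears as the matter redshifts away. Vacuum energy then gravitates as in (\ref{quad}), so the resummation does not restore self-tuning.

\section{Summary and outlook}

We have derived the Friedmann equation for arbitrary matter on both branes of the football compactification, with the leading and next-to-leading logarithms of the thickness summed to all orders. The thickness enters only through the closed-form map (\ref{flow}) and the accompanying redshift. Once these are taken out, the bulk has an ordinary expansion in $H^2R^2$. The same map shows that a causal, stable fluid with $\rho+p>0$ needs a brane whose thickness, although exponentially small, is not zero.

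Our analysis assumes axial symmetry, slow evolution and nearly equal tensions. The argument of Sec.~IV is local, so we expect it to carry over to strongly warped backgrounds. It would also be interesting to repeat it in 6D supergravity, where the dilaton adds a Kasner exponent and even pure tension can run \cite{BHRT}.

\appendix

\section{Perturbative solutions to all orders}

Use $\lambda=\ln a_0$ as the time variable, and let ${\cal F}(\lambda)=H_0^2$. Every term with two time derivatives is proportional to ${\cal F}$ or $\partial_\lambda{\cal F}$. Call a function {\it tame} if it and each of its $\lambda$ derivatives are bounded by a power of $|\ln y|$ at both poles.

Let arbitrary smooth functions $\bar\eta(\bar a)$ and $\bar\eta_*(\bar a_*)$ of order $\epsilon$ be given. We show by induction that there is a unique formal solution in powers of $\epsilon$, obeying (\ref{poles}) and (\ref{gauge}), for which ${\cal L}A_n$, ${\cal L}N_n$ and $f_n''$ are tame. Integration then shows that $A_n$, $N_n$ and $\psi_n$ have the form $k_1\ln y+k_2+{\cal O}(y\ln^ky)$, and that $f_n/(1-z^2)$ has a tame $z$ derivative. This is the behaviour used in Sec.~IV.

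Assume that all the field equations hold below order $n$. At order $n$, eqs.~(\ref{maxwell})--(\ref{thth}) give
\begin{equation}
{\cal L}(N_n-A_n)=\partial_\lambda{\cal F}_n+\dots,\qquad
({\cal L}+2)\psi_n=2\Sigma_n+\dots,\qquad f_n''=-\psi_n+\dots,
\end{equation}
where $2\Sigma_n=3\partial_\lambda{\cal F}_n+12{\cal F}_n$, and dots denote terms known from lower orders. These terms are tame. In particular, $(f_mX_{n-m}')'$ is the derivative of the product of $f_m/(1-z^2)$ and $(1-z^2)X_{n-m}'$, both of which have tame derivatives.

The homogeneous solutions for $\psi_n$ are $z$ and $\frac z2\ln\frac{1+z}{1-z}-1$, and variation of parameters gives a tame particular solution. We impose (\ref{kasner}) at the upper pole only. Since $\omega$ is at least quadratic in $u$, this fixes the coefficient of the logarithmic solution in terms of lower orders. Thus $\psi_n=\Sigma_n+b_nz+\dots$, and (\ref{poles}) determines $f_n$. As in Sec.~V, eqs.~(\ref{match}) then give
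\begin{equation}
\bar\tau_n=\tfrac12\Sigma_n+\tfrac56b_n+\dots,\qquad
\bar\tau_{*n}=\tfrac12\Sigma_n-\tfrac56b_n+\dots,\qquad
\bar h_n+\bar h_{*n}=-\tfrac12\partial_\lambda{\cal F}_n+\dots
\end{equation}
In the sum $4(\bar\eta_n+\bar\eta_{*n})=6{\cal F}_n+\dots$ the derivative of ${\cal F}_n$ cancels, so the prescribed densities fix ${\cal F}_n$ algebraically. Imposing (\ref{cons}) at the upper pole fixes $\bar h_n$, and with it the logarithmic homogeneous solution for $N_n-A_n$. The value of $\bar\tau_n$ then fixes $b_n$, and (\ref{gauge}) fixes the additive constants in $A_n$ and $N_n$.

It remains to verify the constraints. Let $E^a_b=G^a_b-8\pi G_6T^a_b$. Equations (\ref{xx})--(\ref{thth}) imply $E^t_t=E^x_x=E^\theta_\theta=-E^z_z$. For ${\cal X}=fe^{2\psi}E^z_z$ and ${\cal Y}=\sqrt{-g}\,E^z_t/H_0$, the Bianchi identities become
\begin{equation}
{\cal X}'=\frac{fe^{2\psi}}{\sqrt{-g}}\,H_0\,\partial_\lambda\!\left(e^{2B-2N}H_0{\cal Y}\right),\qquad
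{\cal Y}'=\sqrt{-g}\,e^{-2B}\,\partial_\lambda\!\left({\cal X}/f^2\right).
\end{equation}
The right side of the first carries a factor ${\cal F}$ or $\partial_\lambda{\cal F}$, so it involves only lower orders of ${\cal Y}$. Hence ${\cal X}_n'=0$, and (\ref{kasner}) at the upper pole gives ${\cal X}_n=0$. It follows that ${\cal Y}_n'=0$, and (\ref{cons}) at the upper pole gives ${\cal Y}_n=0$. All the constraints therefore hold, and their limits give (\ref{kasner}) and (\ref{cons}) at the lower pole. This completes the induction.

Each ${\cal F}_n$ is a polynomial in the prescribed functions and their derivatives, with purely numerical coefficients. The same is true of each order of (\ref{bars}). Neither $L$ nor $L_*$ appears, which is why the error in (\ref{main}) is uniform.

\section{Step function cores}

The cores of \cite{VC} have uniform stress-energy for $r<r_0$, where $r$ is proper distance. In the background, $c=\sin(kr)/k$ and $\cos kr_0=\alpha$. We take the anisotropic transverse stress, $\tilde p_6$ in their notation, to vanish. Then $\partial_r(N+3A)$ is negligible in the core at first order. Time derivatives and bulk sources contribute only ${\cal O}(r_0^2)$. In terms of the core stress tensor $S^a_b$, the $(tt)$ and $(xx)$ equations are
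\begin{align}
\partial_r(\partial_rc+3c\,\partial_rA)&=8\pi G_6\,c\,S^t_t-6c\,(\partial_rA)^2,\\
\partial_r\left[c\,\partial_r(N-A)\right]&=8\pi G_6\,c\,(S^x_x-S^t_t)+{\cal O}(\epsilon^3).
\end{align}
Let $\rho^{(4)}$ and $p^{(4)}$ be the integrals of the density and pressure over the core, with the tension $\sigma$ removed. The second equation shows that $\rho+p=\rho^{(4)}+p^{(4)}+{\cal O}(\epsilon^3)$. At first order it also gives $c\,\partial_rA=-G_6(\rho+p)\,m$, where $m=(1-\cos kr)/(1-\alpha)$ is the enclosed fraction of the core's area.

Integrating the first equation, and averaging $A$ over the core, we find
\begin{gather}
\rho\big|_{r_0}=\rho^{(4)}+\tfrac32G_6(\rho+p)^2I,\qquad
\int_0^1A\,dm=A(r_0)+G_6(\rho+p)I,\\
I=\int_0^{r_0}\frac{m^2}{c}\,dr=\frac{2\ln[2/(1+\alpha)]-(1-\alpha)}{(1-\alpha)^2}.
\end{gather}
The average of $N$ is shifted by $-3$ times as much as that of $A$. These are exactly the shifts obtained by continuing (\ref{throat}) inward from $c(r_0)$ to
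\begin{equation}
\ell=c(r_0)\,e^{-\alpha I}.
\end{equation}
With this $\ell$, eq.~(\ref{main}) applies directly to $\rho^{(4)}$, $p^{(4)}$ and the core-averaged metric. A relative change of order $\epsilon$ in the size of the core alters $L$ by ${\cal O}(\epsilon)$, which is within the stated error.

\section{Comparison with exact solutions}

For equal pure tensions, (\ref{maxwell})--(\ref{ham}) have de Sitter solutions with constant $\psi$:
\begin{equation}
f=\tfrac14(e^{2\psi}+3)(1-z^2),\qquad 6H_0^2=\tfrac12(e^{-\psi}-e^{-3\psi}),\qquad
\bar\tau+\bar\tau_*=2-\tfrac12(e^\psi+3e^{-\psi}).
\end{equation}
Eliminating $\psi$ gives $6H_0^2=\Sigma-\Sigma^2+{\cal O}(\Sigma^3)$, in agreement with (\ref{H0}).

For unequal tensions there are static warped solutions \cite{MSYK}, which in our coordinates read
\begin{equation}
e^{-3\psi/4}=\xi\equiv\xi_0-nz,\qquad f=\frac{3\xi}{4n^2}\left[{\rm const}-\xi-\tfrac35\xi^{-5/3}\right].
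\end{equation}
The conditions (\ref{poles}) require $\xi_0=1+\frac{11}{18}n^2+{\cal O}(n^4)$. At $z=\pm1$ one has $\gamma=\pm\frac3{8n}(\xi^{-1/3}-\xi^{7/3})$. Expanding in $n$ gives $b=\frac43n$ and $\Sigma=-\frac{40}{27}n^2$ at leading order. Thus $\Sigma+\frac56b^2=0$, which is (\ref{H0}) with $H_0=0$.

\end{document}
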